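\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}

\title{Homological Percolation: Giant $k$-Cycles via the Cup Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobrowski and Skraba proved that a union of random balls in the flat $d$-torus acquires its giant $k$-cycles in order of dimension, between the critical values for occupied and vacant percolation, with exponential bounds on the probabilities. We give a short proof of their full theorem, over any field. The cohomology classes of the torus that vanish on a given subset form an ideal in an exterior algebra. Multiplying by the generators of this algebra gives both the ordering of the thresholds and their relation to the vacancy, and replaces the duality and slicing arguments of the original proof.
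\end{abstract}

\section{Introduction}

Continuum percolation studies the large components of a union of randomly placed balls \cite{MR}. When the balls lie in a space with nontrivial topology, one can also ask which homology classes of that space are represented inside their union. Bobrowski and Skraba \cite{BS} called such classes \emph{giant cycles}, and studied them for the union $\cO_r$ of the balls of radius $r$ around a Poisson process of rate $n$ in the flat torus $\T^d$.

Their theorem concerns the thermodynamic limit, where $n\to\infty$ and $nr^d=\lambda$ is fixed. For each $1\le k\le d-1$ it provides thresholds $\lambda_{0,k}\le\lambda_{1,k}$ such that, up to a probability exponentially small in $n^{1/d}$:
\begin{itemize}
\item[(a)] below $\lambda_{0,k}$ there is no giant $k$-cycle;
\item[(b)] above $\lambda_{1,k}$ all the giant $k$-cycles are present.
\end{itemize}
The thresholds are nondecreasing in $k$. For $k=1$ both equal the critical value for continuum percolation, and none exceeds the critical value for the vacancy.

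We give a simpler proof of this theorem. The argument in \cite{BS} first combines Poincar\'e and Alexander duality into a rank formula relating $\cO_r$ to its complement, which requires $\cO_r$ to be locally contractible. To compare different dimensions, it then slices both sets by $d$ subtori, applies the formula again in each slice, and reassembles the homology of $\T^d$ from that of the slices.

We replace all of these steps by one observation: the classes in $\Hg^*(\T^d)$ that vanish on a subset determine its giant cycles, and they form an \emph{ideal}. Thus we can pass from degree $k$ to degree $k+1$ by multiplying by a class of degree one (Lemma \ref{lem:ideal}). No duality theorem for manifolds is involved, and the subset need not have any regularity.

The probabilistic part also becomes shorter. A small change of radius lets one argument cover both the occupancy and the vacancy, with no correlation inequality. A giant loop is obtained from a single path across a face of the fundamental cube, with no chain of overlapping rectangular boxes. As in \cite{BS}, we take as given two theorems on connectivity in $\R^d$, stated in Section \ref{sec:perc}. Neither involves homology or the torus, and we use no result of \cite{BS}.

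\paragraph{Related work.}
The closest work is \cite{BS}. The ideas of excluding giant loops by a one-arm estimate, and of constructing them from the uniqueness of the large component, come from there, and Section \ref{sec:one} is a shortened implementation of them. Duncan, Kahle and Schweinhart \cite{DKS} proved sharp thresholds, duality and monotonicity for plaquette and permutohedral models. Schweinhart and Shuman \cite{SS} treated Voronoi percolation in the middle dimension, and Gorski \cite{Gorski} located the threshold for giant $1$-cycles on every compact Riemannian manifold.

The topological device is classical. That classes vanishing on the members of an open cover have zero product is the cup-length argument of Lusternik--Schnirelmann theory. Measuring a set by an ideal of cohomology classes is the idea behind the Fadell--Husseini index \cite{FH} and Gromov's ideal-valued measures \cite[Section 4]{Gromov}, which he applied to tori; see \cite{DGPZ} for a review. Our contribution is its application to homological percolation.

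\section{Preliminaries}

\subsection{Homology and cohomology}

We use singular homology and cohomology with coefficients in an arbitrary field $\F$, and write $\T^d=\R^d/\Z^d$. The following facts can be found in \cite[Sections 2.A, 3.1 and 3.2]{Hatcher}.
\begin{itemize}
\item[(T1)] For any space $X$, $\Hg_1(X)$ is spanned by loops. A path in $\R^d$ from $p$ to $p+e_j$ projects to a loop homotopic to the $j$-th coordinate circle of $\T^d$, and these $d$ circles span $\Hg_1(\T^d)$.
\item[(T2)] $\Hg^k(X)$ is naturally the dual vector space of $\Hg_k(X)$. Restriction to a subspace is a ring homomorphism for the cup product.
\item[(T3)] If $U,V\subset X$ are open, there is a relative cup product
\[
\Hg^k(X,U)\times \Hg^\ell(X,V)\to \Hg^{k+\ell}(X,U\cup V),
\]
compatible with the product in $\Hg^*(X)$.
\item[(T4)] $\Hg^*(\T^d)$ is the exterior algebra on classes $x_1,\ldots,x_d$ of degree one. In particular, the monomials $x_J=x_{j_1}\cdots x_{j_k}$, for $J=\{j_1<\cdots<j_k\}$, form a basis of $\Hg^k(\T^d)$.
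\end{itemize}

\subsection{Continuum percolation}\label{sec:perc}

Fix $d\ge2$, and let $B_R(p)$ be the closed ball of radius $R$ around $p$. Let $\cH_\lambda$ be a Poisson process of rate $\lambda$ in $\R^d$, with occupancy $\cO:=\bigcup_{p\in\cH_\lambda}B_1(p)$ and vacancy $\cV:=\R^d\setminus\cO$. The critical values are
\begin{align*}
\lambda_c&:=\inf\{\lambda:\prob{0\text{ is in an unbounded component of }\cO}>0\},\\
\bar\lambda_c&:=\sup\{\lambda:\prob{0\text{ is in an unbounded component of }\cV}>0\}.
\end{align*}
Both are positive and finite \cite{MR}. The first result we quote is the exponential decay of subcritical connections.

\begin{thm}[Duminil-Copin, Raoufi and Tassion]\label{thm:decay}
Suppose that $X=\cO$ and $\lambda<\lambda_c$, or that $X=\cV$ and $\lambda>\bar\lambda_c$. Then there is $c>0$ such that for all $R\ge1$,
\[
\prob{\text{a path in $X$ joins $0$ to $\partial B_R(0)$}}\le e^{-cR}.
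\]
\end{thm}

This is the fixed-radius case of \cite[Theorems 1, 2 and 4]{DRT}.\footnote{The numbering is that of the arXiv version. Theorem 4 there concerns the vacancy. Its inequality on $\lambda$ is printed in reverse, and its proof is omitted as parallel to that of Theorem 1.} The second result describes a supercritical cube. It is \cite[Proposition 2]{PP}, with the bound on the diameters chosen proportional to the side length.

\begin{thm}[Penrose and Pisztora]\label{thm:unique}
Let $\lambda>\lambda_c$, and form a graph on $\cH_\lambda\cap[0,L)^d$ by joining points at distance at most $2$. There is $c>0$ such that for all large $L$, with probability at least $1-e^{-cL}$, one component has a vertex within distance $2$ of each face of the cube, and all other components have diameter at most $L/4$.
\end{thm}

\section{Main result}

Let $\cP_n$ be a Poisson process of rate $n$ on $\T^d$, and set
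\[
\cO_r:=\bigcup_{p\in\cP_n}B_r(p),\qquad \cV_r:=\T^d\setminus\cO_r .
\]
For any $X\subset\T^d$, let
\[
\Gamma_k(X):=\im\big(\Hg_k(X)\to\Hg_k(\T^d)\big).
\]
This space grows with $X$, and its nonzero elements are the giant $k$-cycles of $X$. The events of interest are
\[
E_k:=\{\Gamma_k(\cO_r)\ne0\},\qquad A_k:=\{\Gamma_k(\cO_r)=\Hg_k(\T^d)\}.
\]

\begin{thm}[{\cite[Theorem 3.1]{BS}}]\label{thm:main}
Fix $d\ge2$, and take $r=(\lambda/n)^{1/d}$. There are constants
\[
0<\lambda_{0,1}\le\cdots\le\lambda_{0,d-1}<\infty,\qquad
0<\lambda_{1,1}\le\cdots\le\lambda_{1,d-1}<\infty,
\]
satisfying $\lambda_{0,k}\le\lambda_{1,k}$, with the following properties for $1\le k\le d-1$. For $\lambda<\lambda_{0,k}$,
\begin{equation}\label{eq:sub}
\limsup_{n\to\infty}n^{-1/d}\log\prob{A_k}\le\limsup_{n\to\infty}n^{-1/d}\log\prob{E_k}<0 .
\end{equation}
For $\lambda>\lambda_{1,k}$,
\begin{equation}\label{eq:super}
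\limsup_{n\to\infty}n^{-1/d}\log\prob{E_k^c}\le\limsup_{n\to\infty}n^{-1/d}\log\prob{A_k^c}<0 .
\end{equation}
Moreover, $\lambda_{0,1}=\lambda_{1,1}=\lambda_c$ and $\lambda_{1,d-1}\le\bar\lambda_c$.
\end{thm}

\section{Proofs}

Call an event depending on $n$ \emph{rare} if, for some $c>0$ and all large $n$, its probability is at most $e^{-cn^{1/d}}$. Define
\[
\Lambda_{0,k}:=\{\lambda>0: E_k\text{ is rare}\},\qquad
\Lambda_{1,k}:=\{\lambda>0: A_k^c\text{ is rare}\}.
\]
As in \cite{BS}, we prove the theorem for the best possible thresholds,
\[
\lambda_{0,k}:=\sup\Lambda_{0,k},\qquad \lambda_{1,k}:=\inf\Lambda_{1,k}.
\]
All the probability estimates concern $1$-cycles, and we start with these. The higher dimensions then follow by algebra.

\subsection{Giant $1$-cycles}\label{sec:one}

Let $\tilde\cP_n\subset\R^d$ be the $\Z^d$-periodic lift of $\cP_n$. Its restriction to any translate of $Q:=[0,1)^d$ is a Poisson process of rate $n$. Inside such a cube the results of Section \ref{sec:perc} therefore apply after scaling. We assume throughout that $n$ is large.

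\begin{lem}\label{lem:none}
Suppose that $X_r=\cO_r$ and $\lambda<\lambda_c$, or that $X_r=\cV_r$ and $\lambda>\bar\lambda_c$. Then the event $\{\Gamma_1(X_r)\ne0\}$ is rare.
\end{lem}

\begin{proof}
Choose $\mu$ strictly between $\lambda$ and the relevant critical value, and put $s:=(\mu/n)^{1/d}$ and $\delta:=|r-s|$. We have $s>r$ for the occupancy and $s<r$ for the vacancy. In both cases, by the triangle inequality, $X_s$ contains every point within distance $\delta$ of a point of $X_r$. Fix a set $Z$ of $O(\delta^{-d})=O(n)$ points whose $\delta$-balls cover $\T^d$.

If $\Gamma_1(X_r)\ne0$, then by (T1) $X_r$ contains a loop that is not contractible in $\T^d$. Take $z\in Z$ within distance $\delta$ of this loop. The loop is not contained in the contractible ball $B_{1/4}(z)$. Going straight from $z$ to the loop and then following it, we obtain a path in $X_s$ from $z$ to $\partial B_{1/4}(z)$.

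For a fixed $z$, the existence of such a path depends only on the points in $B_{1/4+s}(z)$, and this ball lifts into a translate of $Q$. Scaling by $1/s$ and applying Theorem \ref{thm:decay} with rate $\mu$ gives
\[
\prob{\Gamma_1(X_r)\ne0}\le |Z|\,e^{-c/(4s)}=O\big(ne^{-c'n^{1/d}}\big)
\]
for some $c'>0$.
\end{proof}

\begin{lem}\label{lem:all}
If $\lambda>\lambda_c$, then $A_1^c$ is rare.
\end{lem}

\begin{proof}
Join points of $\tilde\cP_n$ at distance at most $2r$ by segments, and note that these project into $\cO_r$. For $S\subset\R^d$, let $G(S)$ be the subgraph induced on $\tilde\cP_n\cap S$. Apply Theorem \ref{thm:unique}, with $L=1/r$, to $Q$ and to the $d$ cubes $Q+\frac12e_j$. Outside a rare event:
\begin{enumerate}
\item $G(Q)$ has exactly one component $C$ of diameter greater than $1/4$;
\item for each $j$, $G(Q+\frac12e_j)$ contains a path from a point $p$ with $j$-th coordinate at most $\frac12+2r$ to a point $q$ with $j$-th coordinate at least $\frac32-2r$.
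\end{enumerate}
Fix $j$ and such a path. The vertices that precede its first exit from $Q$ form a path in $G(Q)$ of diameter at least $\frac12-4r>\frac14$, so $p\in C$. By periodicity $G(Q+e_j)=G(Q)+e_j$, and the same argument from the other end gives $q\in C+e_j$. We can therefore continue the path inside $C+e_j$, from $q$ to $p+e_j$. By (T1), the $j$-th coordinate circle belongs to $\Gamma_1(\cO_r)$. This holds for every $j$, so $A_1$ occurs.
\end{proof}

\subsection{The vanishing ideal}

The next lemma is deterministic, and contains all the remaining topology.

\begin{lem}\label{lem:ideal}
Let $1\le k\le d-1$, and let $X$ be any subset of $\T^d$.
\begin{itemize}
\item[(i)] If $\Gamma_k(X)=0$, then $\Gamma_{k+1}(X)=0$.
\item[(ii)] If $\Gamma_{k+1}(X)=\Hg_{k+1}(\T^d)$, then $\Gamma_k(X)=\Hg_k(\T^d)$.
\item[(iii)] If $U,V$ are open sets that cover $\T^d$, and $\Gamma_1(V)=0$, then $\Gamma_k(U)=\Hg_k(\T^d)$.
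\end{itemize}
\end{lem}

\begin{proof}
Define
\[
I^*(X):=\ker\big(\Hg^*(\T^d)\to\Hg^*(X)\big).
\]
By (T2) this is an ideal, and its degree $m$ part $I^m(X)$ is the annihilator of $\Gamma_m(X)$. Hence, for every $m$,
\[
\Gamma_m(X)=0\iff I^m(X)=\Hg^m(\T^d),\qquad
\Gamma_m(X)=\Hg_m(\T^d)\iff I^m(X)=0 .
\]
We also note that for $\alpha\in\Hg^k(\T^d)$,
\begin{equation}\label{eq:cancel}
\alpha x_j=0\ \text{ for all } j\quad\Longrightarrow\quad\alpha=0 .
\end{equation}
Indeed, suppose that $x_J$ has coefficient $a\ne0$ in $\alpha$. Since $k<d$ there is some $j\notin J$, and then $x_{J\cup\{j\}}$ has coefficient $\pm a$ in $\alpha x_j$.

(i) An ideal that contains all monomials of degree $k$ contains all monomials of degree $k+1$.

(ii) If $\alpha\in I^k(X)$, then $\alpha x_j\in I^{k+1}(X)=0$ for all $j$. By \eqref{eq:cancel}, $\alpha=0$.

(iii) Let $\alpha\in I^k(U)$. By assumption, every $x_j$ lies in $I^1(V)$. The exact sequences of the two pairs show that $\alpha$ comes from $\Hg^k(\T^d,U)$ and $x_j$ from $\Hg^1(\T^d,V)$. By (T3), $\alpha x_j$ comes from $\Hg^{k+1}(\T^d,U\cup V)=0$. Again \eqref{eq:cancel} gives $\alpha=0$.
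\end{proof}

\subsection{Giant $(d-1)$-cycles}

\begin{lem}\label{lem:top}
If $\lambda>\bar\lambda_c$, then $A_{d-1}^c$ is rare.
\end{lem}

\begin{proof}
Choose $\mu\in(\bar\lambda_c,\lambda)$, and put $s:=(\mu/n)^{1/d}<r$. The interior of $\cO_r$ contains $\cO_s$, so together with $\cV_s$ it forms an open cover of $\T^d$. By Lemma \ref{lem:none}, applied with $\mu$ in place of $\lambda$, we have $\Gamma_1(\cV_s)=0$ outside a rare event. In that case Lemma \ref{lem:ideal}(iii) shows that $A_{d-1}$ occurs.
\end{proof}

\subsection{Giant $k$-cycles, $1\le k\le d-1$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $n$, the set $\cO_r$ grows with $\lambda$. Hence $\Lambda_{0,k}$ is an initial segment of $(0,\infty)$, and $\Lambda_{1,k}$ is a final segment. Together with $A_k\subset E_k$, this gives \eqref{eq:sub} and \eqref{eq:super}. The two segments are disjoint, since $\prob{E_k}+\prob{A_k^c}\ge1$.

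Parts (i) and (ii) of Lemma \ref{lem:ideal} say that $E_{k+1}\subset E_k$ and $A_{k+1}\subset A_k$. Combining this with Lemmas \ref{lem:none} and \ref{lem:top}, we get
\[
(0,\lambda_c)\subset\Lambda_{0,1}\subset\cdots\subset\Lambda_{0,d-1},\qquad
\Lambda_{1,1}\supset\cdots\supset\Lambda_{1,d-1}\supset(\bar\lambda_c,\infty).
\]
Thus both sequences of thresholds are nondecreasing, and for every $k$,
\[
0<\lambda_c\le\lambda_{0,k}\le\lambda_{1,k}\le\bar\lambda_c<\infty .
\]
Finally, Lemma \ref{lem:all} gives $\lambda_{1,1}\le\lambda_c$, so that $\lambda_{0,1}=\lambda_{1,1}=\lambda_c$.
\end{proof}

\section{Discussion}

We close with three remarks, none of which is needed for Theorem \ref{thm:main}.

\begin{itemize}
\item It is noted in \cite{BS} that giant cycles of different dimensions are harder to compare in a manifold that is not a product. Lemma \ref{lem:ideal} holds, with the same proof, in any closed connected $\F$-orientable $d$-manifold whose cohomology ring is generated in degree one. Indeed, by Poincar\'e duality a nonzero class of degree $k<d$ has a nonzero product with some product of $d-k$ generators, which gives \eqref{eq:cancel}. An example is real projective space with $\F=\Z/2\Z$.

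\item The last inequality in Theorem \ref{thm:main} is in fact an equality, $\lambda_{1,d-1}=\bar\lambda_c$. To see this, let $\lambda<\mu<\bar\lambda_c$, $s:=(\mu/n)^{1/d}$ and $B:=B_{1/4}(0)$. With probability bounded away from zero, a path in $\cV_s\cap B$ joins $0$ to $\partial B$. A segment of length at most $s-r$ extends it, inside $\cV_r\cap B$, to one of $O(n)$ fixed points of $\partial B$. The law of $\cV_r\cap B$ is rotation invariant, so $0$ is joined to $\frac14e_1$ in $\cV_r\cap B$ with probability at least $c/n$.

Now apply the FKG inequality \cite{MR} to the translates of this decreasing event by $\frac i4e_1$, $0\le i\le3$. With probability at least $(c/n)^4$, the set $\cV_r$ contains a loop homotopic to the first coordinate circle. This loop has intersection number $\pm1$ with the subtorus $\{0\}\times\T^{d-1}$ and is disjoint from $\cO_r$, so the class of that subtorus is not in $\Gamma_{d-1}(\cO_r)$. Hence $A_{d-1}^c$ is not rare for any $\lambda<\bar\lambda_c$.

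\item Bobrowski and Skraba also conjecture that $\lambda_{0,k}=\lambda_{1,k}$ for all $k$, and that the thresholds increase strictly \cite[Conjecture 3.2]{BS}. The present argument does not settle these questions.
\end{itemize}

\end{document}
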